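\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\def\ZZ{\mathbb Z}
\def\NN{\mathbb N}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\PP{\mathbb P}
\def\AA{\mathbb A}
\def\mm{\mathfrak m}
\def\pp{\mathfrak p}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\height}{height}

\begin{document}

\title{Analytic spread of toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how large the analytic spread of a toric ideal of codimension $c$ can be. The answer is $2^c-1$, over every field and regardless of the number of variables or generators. This extends to all codimensions a bound known in codimension two. The upper bound holds for every lattice ideal at every prime. It comes from a quadratic identity between binomials whose exponent vectors are congruent modulo twice the lattice. Over an infinite field the identity also gives an explicit reduction, with one generator for each congruence class and with reduction number at most $2^c-1$. For sharpness we exhibit a list of vectors whose presence in the Gale transform forces the analytic spread to equal $2^c-1$. A second bound, in terms of bouquets, shows that these examples have nearly the smallest possible number of bouquets.
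\end{abstract}

\maketitle

\section*{Introduction}

The codimension of a toric ideal says little about its size. Already in codimension two, the number of variables, the number of minimal generators and their degrees are all unbounded. It is therefore notable when an invariant is controlled by the codimension alone. The basic example is a theorem of Peeva and Sturmfels \cite{PS}: a toric ring of codimension $c$ has projective dimension at most $2^c-1$ over the polynomial ring, and this bound is attained.

This paper answers the corresponding question for the analytic spread, which governs the asymptotic behavior of the powers of an ideal. Let $K$ be a field, let $S=K[x_1,\dots,x_n]$, and let $\pp$ be a prime containing an ideal $I\subset S$. The \emph{fiber cone} and the \emph{analytic spread} of $I$ at $\pp$ are
\[
F_\pp(I)=\bigoplus_{N\ge0} I^NS_\pp/\pp I^NS_\pp
\qquad\text{and}\qquad
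\ell_\pp(I)=\dim F_\pp(I).
\]
For $\pp=\mm=(x_1,\dots,x_n)$ we write $\ell(I)$. Thus $\ell_\pp(I)-1$ is the dimension of the fiber over $\pp$ of the blow-up of $\AA^n$ along $I$. When the residue field is infinite, $\ell_\pp(I)$ is also the least number of generators of a \emph{reduction} of $IS_\pp$, that is, of an ideal $J\subseteq IS_\pp$ with $JI^r=I^{r+1}S_\pp$ for some $r$; see \cite{NR}.

\subsection*{Toric ideals of codimension two}
The analytic spread is always bounded by the number of variables and by the number of generators. Gimenez, Morales and Simis found that it is at most three for monomial curves in $\PP^3$ \cite{GMS1}, and then for monomial varieties of codimension two \cite{GMS2}. The fiber cones that arise were studied by Barile and Morales \cite{BM}. Ha and Morales \cite{HM} extended the bound to radical lattice ideals of codimension two and described their fiber cones.

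These results use the explicit structure of generators and syzygies in codimension two, which has no counterpart in higher codimension. They leave the following problem: is the analytic spread of a toric ideal bounded in terms of its codimension, and what is the best bound? For $c\ge3$ we are not aware of any earlier bound that depends on $c$ alone.

\subsection*{The sharp bound}
We work with arbitrary lattice ideals $I_L$, where $L\subseteq\ZZ^n$ is a lattice of rank $c\geq1$. The toric ideal $I_A$ of an integer matrix $A$ is the case $L=\Ker_\ZZ(A)$.

\smallskip
\noindent\textbf{Theorem A} (Theorem~\ref{upper}). \textit{For every prime $\pp\supseteq I_L$ we have $\ell_\pp(I_L)\le 2^c-1$. If $K$ is infinite, then there is an ideal $J\subseteq I_L$ with at most $2^c-1$ generators such that
\[
I_L^{\,2^c}S_\pp=J\,I_L^{\,2^c-1}S_\pp .
\]
Each generator of $J$ is a linear combination of binomials whose exponent vectors lie in a single class of $L/2L$.}
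\smallskip

Counting classes modulo $2$ is a classical device in the geometry of numbers. It underlies the theorem of Doignon, Bell and Scarf \cite{Do,Be,Sc} and the bound of Peeva and Sturmfels. The additional ingredient here is the identity in Lemma~\ref{identity}. It rewrites the product of two binomials from the same class in terms of squares of binomials, and so acts as a straightening law on the fiber cone.

The bound cannot be lowered in any codimension.

\smallskip
\noindent\textbf{Theorem B} (Theorem~\ref{sharp} and Corollary~\ref{sharp-cor}). \textit{For every $c\ge1$ and every field $K$ there is a homogeneous toric ideal of codimension $c$ in $2^c+2c$ variables with analytic spread $2^c-1$. There is also a Lawrence ideal of codimension $c$ with analytic spread $2^c-1$.}
\smallskip

The extremal ideals have exponentially many directions in their Gale transforms, and this is unavoidable. These directions correspond to the non-free bouquets of Petrovi\'c, Thoma and Vladoiu \cite{PTV}, recalled in Section~\ref{sec:bouquets}.

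\smallskip
\noindent\textbf{Theorem C} (Theorem~\ref{bouquet-bound}). \textit{Let $I_A\subseteq\mm$ be a toric ideal of codimension $c$. If $A$ has $s$ non-free bouquets, of which $s'$ are mixed, then $\ell(I_A)\le s+\min\{c,s'\}$.}
\smallskip

\subsection*{Some consequences}
Theorem A makes several statements about powers uniform in the number of variables. The blow-up of affine space along a toric ideal of codimension $c$ has fibers of dimension at most $2^c-2$. The Brian\c con--Skoda theorem holds with a shift that depends only on $c$. The associated primes of the integral closures of all powers have height at most $2^c-1$. These statements are collected in Corollary~\ref{consequences}. For unimodular matrices, Theorem C replaces the exponential bound by a quadratic one; see Corollary~\ref{unimodular}.

\section{A straightening law for binomials}\label{sec:straightening}

For a real number $a$ put $a^+=\max\{a,0\}$ and $a^-=(-a)^+$. For $u\in\ZZ^n$, the vectors $u^+$, $u^-$ and $|u|=u^++u^-$ are defined coordinatewise, and $\|u\|$ denotes the Euclidean norm. Set
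\[
f_u=x^{u^+}-x^{u^-},
\]
so that $f_{-u}=-f_u$. Throughout, $L\subseteq\ZZ^n$ is a lattice of rank $c\ge1$ and
\[
I_L=(f_u: u\in L).
\]
This ideal has codimension $c$. It is toric when $\ZZ^n/L$ is torsion-free, and it is contained in $\mm$ exactly when $L\cap\NN^n=\{0\}$. We refer to \cite{ES,St} for these facts.

The following identity is a polynomial form of the formula $\sinh(a+b)\sinh(a-b)=\sinh^2a-\sinh^2b$.

\begin{Lemma}\label{identity}
For all $v,w\in\ZZ^n$,
\begin{equation}\label{eq:theta}
f_{v+w}\,f_{v-w}=x^{(|w|-|v|)^+}f_v^2-x^{(|v|-|w|)^+}f_w^2 .
\end{equation}
Moreover, $f_{2v}=(x^{v^+}+x^{v^-})f_v$.
\end{Lemma}

\begin{proof}
We compute in the ring $K[x_1^{\pm1/2},\dots,x_n^{\pm1/2}]$, which contains $S$. Put $s_u=x^{u/2}-x^{-u/2}$. Then $f_u=x^{|u|/2}s_u$, and
\[
s_{v+w}s_{v-w}=x^v+x^{-v}-x^w-x^{-w}=s_v^2-s_w^2 .
\]
Let $p$ be the coordinatewise maximum of $|v|$ and $|w|$. Since $|v+w|+|v-w|=2p$, we obtain
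\[
f_{v+w}f_{v-w}=x^p(s_v^2-s_w^2)=x^{p-|v|}f_v^2-x^{p-|w|}f_w^2 .
\]
This is \eqref{eq:theta}. The last assertion is the factorization of a difference of two squares.
\end{proof}

\begin{Example}\label{quartic}
Consider the monomial curve in $\PP^3$ with exponents $0,1,3,4$. Its lattice has the basis $v=(1,-2,2,-1)$, $w=(1,-1,-1,1)$. Its ideal is minimally generated by
\begin{align*}
f_w&=x_1x_4-x_2x_3, & f_v&=x_1x_3^2-x_2^2x_4,\\
f_{v+w}&=x_1^2x_3-x_2^3, & f_{v-w}&=x_3^3-x_2x_4^2 .
\end{align*}
The vectors $v+w$ and $v-w$ are congruent modulo $2L$, and \eqref{eq:theta} reads
\[
f_{v+w}f_{v-w}=f_v^2-x_2x_3f_w^2 .
\]
In the fiber cone at $\mm$ the last term vanishes, leaving a quadratic relation among the four generators.
\end{Example}

We now pass to the fiber cone in general. Fix a prime $\pp\supseteq I_L$, and write
\[
R=S_\pp,\qquad I=I_LR,\qquad \kappa=R/\pp R,\qquad F=F_\pp(I_L).
\]
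Let $\bar f_u$ denote the class of $f_u$ in $F_1=I/\pp I$. Since $S$ is Noetherian, we may fix a number $Q$ such that $I_L$ is generated by the $f_u$ with $u\in L$ and $\|u\|^2\le Q$.

\begin{Definition}\label{def:U}
Let $U$ be a set containing one vector from each pair $\pm u$ such that
\[
u\in L\setminus 2L,\qquad \|u\|^2\le Q,\qquad \bar f_u\ne0 .
\]
Let $U_1,\dots,U_h$ be the nonempty intersections of $U$ with the cosets of $2L$ in $L$.
\end{Definition}

The set $U$ is finite. The group $L/2L$ has order $2^c$ and $U$ misses the zero coset, so
\begin{equation}\label{eq:h}
h\le2^c-1 .
\end{equation}

\begin{Lemma}\label{straightening}
The following hold.
\begin{enumerate}
\item[(a)] If $v\in L$ and $0<\|v\|^2\le Q$, then either $\bar f_v=0$, or $\bar f_v\in\kappa\,\bar f_{v_0}$ for some $v_0\in U$ with $\|v_0\|\le\|v\|$. In particular, $F$ is generated as a $\kappa$-algebra by the $\bar f_u$ with $u\in U$.
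\item[(b)] If $u$ and $u'$ are distinct elements of the same set $U_j$, then
\begin{equation}\label{eq:straight}
\bar f_u\bar f_{u'}=\sum_{v\in U}a^{u,u'}_v\,\bar f_v^{\,2}
\end{equation}
with coefficients $a^{u,u'}_v\in\kappa$ that vanish unless $2\|v\|^2<\|u\|^2+\|u'\|^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Write $v=2^ev_0$ with $e\ge0$ and $v_0\in L\setminus2L$. By Lemma~\ref{identity}, $f_v$ is a multiple of $f_{v_0}$. If $\bar f_v\neq0$, then $\bar f_{v_0}\ne0$, so one of $\pm v_0$ belongs to $U$. The last statement follows from the choice of $Q$.

(b) Since $u\equiv u'$ modulo $2L$, the vectors
\[
v=\tfrac12(u+u'),\qquad w=\tfrac12(u-u')
\]
belong to $L$. Both are nonzero, because $u\neq\pm u'$. The parallelogram law gives
\[
2\|v\|^2+2\|w\|^2=\|u\|^2+\|u'\|^2\le2Q .
\]
Hence $\|v\|^2$ and $\|w\|^2$ are at most $Q$, and each is strictly smaller than $\frac12(\|u\|^2+\|u'\|^2)$. Reducing \eqref{eq:theta} modulo $\pp I^2$ expresses $\bar f_u\bar f_{u'}$ as a $\kappa$-linear combination of $\bar f_v^{\,2}$ and $\bar f_w^{\,2}$. Now apply (a) to $v$ and to $w$.
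\end{proof}

\section{Reductions of lattice ideals}\label{sec:reductions}

We keep the notation of Section~\ref{sec:straightening}. The plan is to degenerate the relations \eqref{eq:straight} to their left-hand sides, where a reduction is easy to see. Bounding reduction numbers by passing to an initial ideal is a known technique; compare \cite{Co,Tr}. We give a direct argument, which also identifies the reduction.

\begin{Theorem}\label{upper}
Let $\pp\supseteq I_L$ be a prime, and let $U_1,\dots,U_h$ be as in Definition~\ref{def:U}. Then
\[
\ell_\pp(I_L)\le h\le 2^c-1 .
\]
Moreover, for all but finitely many $\tau\in K$, the ideal $J$ generated by the $h$ polynomials
\[
g_j=\sum_{u\in U_j}\tau^{\|u\|^2}f_u\qquad(j=1,\dots,h)
\]
satisfies $I_L^{h+1}S_\pp=JI_L^hS_\pp$.
\end{Theorem}

\begin{proof}
Since $I\ne0$, Nakayama's lemma gives $F_1\neq0$, so $h\ge1$. Let $P=\kappa[t][Y_u:u\in U]$, graded by the degree in the variables $Y_u$. For distinct $u,u'$ in the same set $U_j$, and for $1\le j\le h$, put
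\[
\rho_{u,u'}=Y_uY_{u'}-\sum_{v\in U}a_v^{u,u'}\,t^{\|u\|^2+\|u'\|^2-2\|v\|^2}\,Y_v^2,
\qquad
\theta_j=\sum_{u\in U_j}Y_u .
\]
By Lemma~\ref{straightening}(b), every power of $t$ that occurs with a nonzero coefficient in the first sum has positive exponent. Consider the map of free $\kappa[t]$-modules of finite rank
\[
\Phi\colon\bigoplus_{u,u'}P_{h-1}\ \oplus\ \bigoplus_{j=1}^hP_h\longrightarrow P_{h+1},
\]
given on the summands by multiplication with $\rho_{u,u'}$ and $\theta_j$.

We claim that $\Phi$ becomes surjective after setting $t=0$. The ideal generated by the $\rho_{u,u'}$ and $\theta_j$ then contains $Y_uY_{u'}$ for all distinct $u,u'\in U_j$. It also contains
\[
Y_u^2=Y_u\theta_j-\sum_{u'\in U_j\setminus\{u\}}Y_uY_{u'}\qquad(u\in U_j).
\]
A monomial of degree $h+1$ has two factors, possibly equal, whose indices lie in the same $U_j$. So it belongs to this ideal, and the claim follows.

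Consequently the matrix of $\Phi$ has a minor $D(t)\in\kappa[t]$, of size equal to the rank of $P_{h+1}$, with $D(0)\ne0$. Let $\kappa'\supseteq\kappa$ be a field and let $\tau\in\kappa'$ satisfy $\tau D(\tau)\ne0$. Then $\Phi$ is surjective at $t=\tau$. Put $F'=F\otimes_\kappa\kappa'$, and consider the homomorphism
\[
\pi\colon\kappa'[Y_u:u\in U]\longrightarrow F',\qquad Y_u\longmapsto\tau^{\|u\|^2}\bar f_u .
\]
It is surjective by Lemma~\ref{straightening}(a), because $\tau\ne0$. It sends $\rho_{u,u'}|_{t=\tau}$ to
\[
\tau^{\|u\|^2+\|u'\|^2}\Bigl(\bar f_u\bar f_{u'}-\sum_{v\in U}a_v^{u,u'}\bar f_v^{\,2}\Bigr)=0 .
\]
Therefore
\begin{equation}\label{eq:reduction}
F'_{h+1}=\sum_{j=1}^h\pi(\theta_j)\,F'_h .
\end{equation}
Since $F'$ is generated in degree one, it is a finite module over the subalgebra generated by the $h$ elements $\pi(\theta_j)$. Taking for $\kappa'$ any infinite extension of $\kappa$, we conclude that $\dim F=\dim F'\le h$. Together with \eqref{eq:h} this proves the first assertion.

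Now take $\kappa'=\kappa$ and $\tau\in K\subseteq\kappa$. The condition $\tau D(\tau)\ne0$ excludes only finitely many values. The element $\pi(\theta_j)$ is the class of $g_j$, so \eqref{eq:reduction} says that $I^{h+1}=JI^h+\pp I^{h+1}$. Nakayama's lemma gives $I^{h+1}=JI^h$.
\end{proof}

Multiplying the last equality by $I^{2^c-1-h}$ gives the statement in Theorem A.

\begin{Remark}
The number $h$ can be much smaller than $2^c-1$. For $\pp=\mm$, it is at most the number of classes of $L/2L$ that contain a vector $u$ for which $f_u$ is part of a minimal generating set of $I_L$.
\end{Remark}

\begin{Example}[Example~\ref{quartic}, continued]
The four generators fall into the three classes $\{w\}$, $\{v\}$ and $\{v+w,v-w\}$. Put $g=f_{v+w}+f_{v-w}$ and $J=(f_w,f_v,g)$. Then $I_L=J+(f_{v+w})$, and
\[
f_{v+w}^2=f_{v+w}\,g-f_v^2+x_2x_3f_w^2\in JI_L .
\]
Hence $I_L^2=JI_L$, in agreement with the results in codimension two quoted in the Introduction.
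\end{Example}

We write $\overline{\mathfrak a}$ for the integral closure of an ideal $\mathfrak a$.

\begin{Corollary}\label{consequences}
Let $L\subseteq\ZZ^n$ be a lattice of rank $c\ge1$.
\begin{enumerate}
\item[(a)] Every fiber of the blow-up of $\AA^n$ along $I_L$ has dimension at most $2^c-2$.
\item[(b)] For all $N\ge1$ we have $\overline{I_L^{\,N+2^c-2}}\subseteq I_L^N$.
\item[(c)] For all $N\ge1$, every associated prime of $S/\overline{I_L^N}$ has height at most $2^c-1$.
\end{enumerate}
\end{Corollary}

\begin{proof}
The fiber over a prime $\pp\supseteq I_L$ is $\operatorname{Proj}F_\pp(I_L)$, and the other fibers are points. This gives (a).

The inclusion in (b) can be checked locally at the primes containing $I_L$. There we use the Brian\c con--Skoda theorem of Lipman and Sathaye \cite{LS}, see also \cite[Section 13.3]{HS}. It states that a nonzero proper ideal $\mathfrak a$ of a regular local ring, with analytic spread at most $h$, satisfies $\overline{\mathfrak a^{N+h-1}}\subseteq\mathfrak a^N$ for all $N\geq1$.

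For (c) we use McAdam's theorem \cite{Mc}, see also \cite[Section 5.4]{HS}. It states that, in a locally formally equidimensional Noetherian ring, a prime $\pp$ associated to $\overline{\mathfrak a^N}$ for some $N$ satisfies $\height\pp=\ell_\pp(\mathfrak a)$.
\end{proof}

\section{Toric ideals of maximal analytic spread}\label{sec:sharp}

We describe toric ideals by their Gale transforms. Let $\Lambda=(\lambda_1,\dots,\lambda_n)$ be a list of integral linear forms on $\ZZ^c$, with repetitions allowed, and put
\[
\Lambda(z)=(\lambda_1(z),\dots,\lambda_n(z)),\qquad L=\Lambda(\ZZ^c).
\]
Suppose that the list begins with the forms $-z_1,\dots,-z_c$. Let $M$ be the matrix whose rows are the coefficients of the remaining forms. Then $L=\Ker_\ZZ(A)$ for
\[
A=\begin{pmatrix}M& \mathrm{Id}_{n-c}\end{pmatrix}.
\]
Thus $I_\Lambda:=I_L$ is a toric ideal of codimension $c$, and $\Lambda$ is its Gale transform. It is homogeneous in the standard grading when the forms sum to zero.

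Lower bounds for the analytic spread will come from weights. For $\omega\in\RR^n_{>0}$ and $0\ne f\in S$, let $\nu_\omega(f)$ be the \emph{smallest} $\omega$-weight of a term of $f$. Let $\ini_\omega(f)$ be the sum of the terms of that weight, and put $\nu_\omega(0)=\infty$.

\begin{Lemma}\label{valuation}
Let $\mathfrak a\subseteq\mm$ be an ideal generated by polynomials with $\nu_\omega\ge1$. Suppose that $p_1,\dots,p_r\in\mathfrak a$ satisfy $\nu_\omega(p_i)=1$, and that $\ini_\omega(p_1),\dots,\ini_\omega(p_r)$ are algebraically independent over $K$. Then $\ell(\mathfrak a)\ge r$.
\end{Lemma}

\begin{proof}
We have $F_\mm(\mathfrak a)=\bigoplus_N\mathfrak a^N/\mm\mathfrak a^N$. Since all weights are positive, every element of $\mm\mathfrak a^N$ has $\nu_\omega>N$. Let $H$ be a nonzero form of degree $N$ in $r$ variables over $K$. The part of weight $N$ of $H(p_1,\dots,p_r)$ is
\[
H(\ini_\omega(p_1),\dots,\ini_\omega(p_r))\ne0 .
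\]
So $H(p_1,\dots,p_r)\notin\mm\mathfrak a^N$. The classes of the $p_i$ in degree one of $F_\mm(\mathfrak a)$ therefore satisfy no homogeneous relation, and hence no relation at all.
\end{proof}

By Theorem~\ref{upper}, an extremal ideal must involve every nonzero class of $L/2L$. We represent these classes by the vectors of
\[
E=\{0,1\}^c\setminus\{0\}.
\]
The \emph{level} of a nonzero $z\in\ZZ^c$ is the largest index $t$ with $z_t\ne0$. Let $E_t$ be the set of vectors of level $t$ in $E$. For $e\in E$, let $m(e)$ be the number of its nonzero coordinates.

\begin{Definition}\label{def:list}
Put $\sigma_t(z)=z_{t+1}+\dots+z_c$. The list $\Lambda_c$ consists of the following $2^c+2c-1$ linear forms:
\begin{align*}
&-z_i && (1\le i\le c),\\
&\alpha_t(z)=z_t-\sigma_t(z) && (1\le t\le c),\\
&\beta_e(z)=\sum_{i<t}(2e_i-1)z_i-(m(e)-2)\,z_t-c\,\sigma_t(z) && (1\le t\le c,\ e\in E_t).
\end{align*}
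\end{Definition}

The form $\alpha_t$ detects the level of a vector in $E$. The form $\beta_e$ separates $e$ from the other vectors of the same or higher level.

\begin{Lemma}\label{values}
Let $e\in E_t$.
\begin{enumerate}
\item[(a)] $\alpha_t(e)^+=1$, and $\alpha_s(e)^+=0$ for $s\ne t$.
\item[(b)] $\beta_e(e)=1$, and $\beta_e(e')\le0$ for every $e'\in E\setminus\{e\}$ of level at least $t$.
\item[(c)] If $z\in\NN^c$ has level $t$ and $z_t=1$, and $z\ne e$ has the same support as $e$, then $\beta_e(z)\ge2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $s>t$ we have $\alpha_s(e)=0$, and $\alpha_t(e)=1$. For $s<t$ we have $e_s\le1\le\sigma_s(e)$.

(b) If $e'\in E_t$, and $e'$ differs from $e$ in $d$ coordinates, then
\[
\sum_{i<t}(2e_i-1)e'_i=m(e)-1-d .
\]
Hence $\beta_e(e')=1-d$. If $e'$ has level larger than $t$, then $\sigma_t(e')\ge1$. In that case the first two terms of $\beta_e(e')$ add up to at most $\max\{m(e)-1,1\}\le c$, so $\beta_e(e')\le0$.

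(c) Here $\beta_e(z)=\beta_e(e)+\sum_{i<t}(z_i-e_i)$, and the sum is a positive integer.
\end{proof}

\begin{Theorem}\label{sharp}
Let $\Lambda$ be any list of integral linear forms on $\ZZ^c$ obtained by appending finitely many forms, possibly none, to $\Lambda_c$. Then $I_\Lambda\subseteq\mm$ is a toric ideal of codimension $c$, and
\[
\ell(I_\Lambda)=2^c-1 .
\]
\end{Theorem}

\begin{proof}
Positive weights $\omega_i$ on the forms $\lambda_i$ of $\Lambda$ define the function
\[
g(z)=\sum_{i=1}^n\omega_i\,\lambda_i(z)^+ .
\]
The two monomials of $f_{\Lambda(z)}$ have weights $g(z)$ and $g(-z)$. We will choose the weights so that
\begin{equation}\label{eq:goal}
g(z)\ge1\ \text{ for all } z\in\ZZ^c\setminus\{0\},
\qquad
g(e)=1<g(-e)\ \text{ for all } e\in E .
\end{equation}

Fix $C\ge1$ with $\sum_{i=1}^n\lambda_i(e)^+\le C$ for all $e\in E$, and put
\[
\delta_t=\tfrac12(2C)^{1-t}\qquad(1\le t\le c+1).
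\]
Give each form $-z_i$ the weight $2$, each form $\alpha_t$ the weight $1-\delta_t$, and each appended form the weight $\delta_{c+1}$.

The weight $\eta_e$ of $\beta_e$ is defined by descending induction on the level $t$ of $e$, and it will satisfy
\begin{equation}\label{eq:eta}
\delta_t/2\le\eta_e\le\delta_t .
\end{equation}
Suppose that the weights have been defined on all levels above $t$, and let $e\in E_t$. Let $r(e)$ be the total contribution to $g(e)$ of the appended forms and of the forms $\beta_{e'}$ with $e'$ of level larger than $t$. All these forms have weight at most $\delta_{t+1}$, so
\[
0\le r(e)\le C\delta_{t+1}=\delta_t/2 .
\]
Put $\eta_e=\delta_t-r(e)$. Then \eqref{eq:eta} holds.

We now verify \eqref{eq:goal}. Let $e\in E_t$. The forms $-z_i$ contribute nothing to $g(e)$. By Lemma~\ref{values}(a) and (b), the only contributions not already counted in $r(e)$ come from $\alpha_t$ and $\beta_e$. Thus
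\[
g(e)=(1-\delta_t)+\eta_e+r(e)=1 .
\]
If $z$ has a negative coordinate, then $g(z)\ge2$. In particular $g(-e)\ge2$.

It remains to consider a nonzero $z\in\NN^c\setminus E$. Let $t$ be its level, so that $\alpha_t(z)=z_t$. If $z_t\ge2$, then $g(z)\ge2(1-\delta_t)\ge1$. If $z_t=1$, let $e\in E_t$ have the same support as $z$. Lemma~\ref{values}(c) and \eqref{eq:eta} give
\[
g(z)\ge(1-\delta_t)+2\eta_e\ge1 .
\]
This proves \eqref{eq:goal}.

By \eqref{eq:goal}, both monomials of every nonzero $f_{\Lambda(z)}$ have weight at least $1$. In particular, $I_\Lambda\subseteq\mm$. Also by \eqref{eq:goal}, for $e\in E$ we have
\[
\nu_\omega(f_{\Lambda(e)})=1,\qquad \ini_\omega(f_{\Lambda(e)})=x^{\Lambda(e)^+}.
\]
The exponents of these monomials in the variables that correspond to the forms $\beta_{e'}$ make up the square matrix
\[
\bigl(\beta_{e'}(e)^+\bigr)_{e',e\in E}.
\]
Order $E$ by increasing level. By Lemma~\ref{values}(b), this matrix is lower triangular with ones on the diagonal. So the vectors $\Lambda(e)^+$ are linearly independent over $\QQ$, and the $2^c-1$ monomials $x^{\Lambda(e)^+}$ are algebraically independent over $K$.

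Lemma~\ref{valuation} now gives $\ell(I_\Lambda)\ge2^c-1$. Theorem~\ref{upper} gives the opposite inequality.
\end{proof}

Recall that the Lawrence lifting of a matrix with Gale transform $\Lambda$ has Gale transform $(\Lambda,-\Lambda)$; see \cite[Chapter 7]{St}. Its toric ideal is called a Lawrence ideal.

\begin{Corollary}\label{sharp-cor}
For every $c\ge1$, the analytic spread $2^c-1$ is attained by a homogeneous toric ideal of codimension $c$ in $2^c+2c$ variables. It is also attained by a Lawrence ideal of codimension $c$.
\end{Corollary}

\begin{proof}
For the first statement, append to $\Lambda_c$ the negative of the sum of its forms. For the second, append the negatives of all its forms.
\end{proof}

\begin{Example}\label{c3}
For $c=3$, the list $\Lambda_3$ consists of $-z_1,-z_2,-z_3$, the forms
\[
\alpha_1=z_1-z_2-z_3,\qquad\alpha_2=z_2-z_3,\qquad\alpha_3=z_3,
\]
and the seven forms $\beta_e$ in the table below. The table records the values $\beta_{e'}(e)^+$.
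\[
\begin{array}{l|ccccccc}
 &100&010&110&001&101&011&111\\ \hline
\beta_{100}=z_1-3z_2-3z_3&1&0&0&0&0&0&0\\
\beta_{010}=-z_1+z_2-3z_3&0&1&0&0&0&0&0\\
\beta_{110}=z_1-3z_3&1&0&1&0&0&0&0\\
\beta_{001}=-z_1-z_2+z_3&0&0&0&1&0&0&0\\
\beta_{101}=z_1-z_2&1&0&0&0&1&0&0\\
\beta_{011}=-z_1+z_2&0&1&0&0&0&1&0\\
\beta_{111}=z_1+z_2-z_3&1&1&2&0&0&0&1
\end{array}
\]
Appending $-z_1+3z_2+11z_3$ makes the forms sum to zero. The result is a toric variety of codimension three in $\PP^{13}$ whose ideal has analytic spread seven.
\end{Example}

\section{Bouquets and analytic spread}\label{sec:bouquets}

Let $A$ be an integer matrix with $n$ columns, let $L=\Ker_\ZZ(A)$ have rank $c\geq1$, and let $(\lambda_1,\dots,\lambda_n)$ be its Gale transform. Group the indices $i$ with $\lambda_i\ne0$ according to the line spanned by $\lambda_i$. The resulting classes $B_1,\dots,B_s$ are the \emph{non-free bouquets} of $A$. A bouquet is \emph{mixed} if two of its forms are negative multiples of each other.

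We need the following description of $L$ from \cite[Lemma 1.6 and Theorem 1.9]{PTV}. There are vectors $\mathbf c_1,\dots,\mathbf c_s\in\ZZ^n$, where $\mathbf c_j$ has support $B_j$, such that every $u\in L$ can be written as
\begin{equation}\label{eq:bouquet}
u=y_1\mathbf c_1+\dots+y_s\mathbf c_s\qquad\text{with } y_j\in\ZZ .
\end{equation}
Moreover, $\mathbf c_j\in\NN^n$ when $B_j$ is not mixed.

\begin{Theorem}\label{bouquet-bound}
Suppose that $I_A\subseteq\mm$ and that $A$ has $s$ non-free bouquets, of which $s'$ are mixed. Then
\[
\ell(I_A)\le s+\min\{c,s'\} .
\]
\end{Theorem}

\begin{proof}
Let $G\subset L$ be a finite set such that the $f_u$ with $u\in G$ generate $I_A$. Put
\[
S'=K[x^{u^+},x^{u^-}:u\in G],\qquad \mm'=\mm\cap S',\qquad I'=(f_u:u\in G)S' .
\]
The inclusion $S'\subseteq S$ induces a homomorphism
\[
\bigoplus_{N\ge0}I'^N/\mm'I'^N\longrightarrow F_\mm(I_A).
\]
It is surjective, because the target is generated over $K$ by the classes of the $f_u$ with $u\in G$. The analytic spread of an ideal in a Noetherian local ring is at most the dimension of the ring. Hence
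\[
\ell(I_A)\le\dim S'=\dim_\QQ W,
\]
where $W$ is the span of the vectors $u^+$ and $u^-$ with $u\in G$. Equivalently, $W$ is the span of the vectors $u$ and $|u|$ with $u\in G$.

The vectors $\mathbf c_j$ have disjoint supports, so \eqref{eq:bouquet} gives $|u|=\sum_j|y_j|\,|\mathbf c_j|$. Therefore $W$ lies in the span of $L$ and the $s$ vectors $|\mathbf c_j|$, which has dimension at most $c+s$. It also lies in the span of all the $\mathbf c_j$ and $|\mathbf c_j|$. That span has dimension at most $s+s'$, since $|\mathbf c_j|=\mathbf c_j$ when $B_j$ is not mixed.
\end{proof}

\begin{Remark}
By Theorem~\ref{bouquet-bound}, a toric ideal of codimension $c$ with analytic spread $2^c-1$ has at least $2^c-c-1$ non-free bouquets. The ideals in Corollary~\ref{sharp-cor} have at most $2^c+2c$. So the number of bouquets in our construction is optimal up to a term linear in $c$.
\end{Remark}

A matrix of full row rank is \emph{unimodular} if all its nonzero maximal minors have the same absolute value.

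\begin{Corollary}\label{unimodular}
If $A$ is unimodular and $I_A\subseteq\mm$ has codimension $c$, then
\[
\ell(I_A)\le c(c+3)/2 .
\]
In particular, for $c\ge4$ no unimodular toric ideal attains the bound $2^c-1$.
\end{Corollary}

\begin{proof}
Up to sign, the $c\times c$ minors of the Gale transform are the complementary maximal minors of $A$ divided by their greatest common divisor. They therefore belong to $\{0,\pm1\}$. By Heller's theorem \cite{He}, a list of integer vectors spanning $\QQ^c$ with this property contains at most $c(c+1)/2$ pairwise non-parallel nonzero vectors. Thus $s\le c(c+1)/2$, and Theorem~\ref{bouquet-bound} applies.
\end{proof}

Theorems~\ref{upper} and~\ref{sharp} determine the maximum over all toric ideals of a given codimension. Unimodular toric ideals are normal, and hence Cohen--Macaulay, so Corollary~\ref{unimodular} suggests that these classes may behave differently. Our arguments do not decide this.

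\begin{Question}
Is the analytic spread of a Cohen--Macaulay toric ideal, or of a normal one, bounded by a polynomial in its codimension?
\end{Question}

\end{document}
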